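\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\wt}{\widetilde}
\newcommand{\Tb}{T_{\vec b}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
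\newtheorem{rem}[equation]{Remark}

\title[Endpoint estimates of multilinear multi-parameter commutators]{Endpoint estimates of commutators of multilinear multi-parameter singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the estimates for little BMO commutators of multilinear multi-parameter Calder\'on--Zygmund operators to the closed range of exponents. In the bilinear bi-parameter case, with $\|b\|_{\bmo}\le 1$, we get in particular
$$
|\{|[b,T]_1(f_1,f_2)|>1\}|\lesssim \int |f_1|\log^2(e+|f_1|)+\int|f_2|\log(e+|f_2|).
$$
The general result allows iterated commutators and genuinely multilinear weights, and every power of the logarithm is optimal. We show that the Coifman--Fefferman inequality with the multilinear strong maximal function is false, and we base the proof on a substitute for it.
\end{abstract}

\maketitle

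\section{Introduction}
This paper concerns commutators of product space singular integrals on the boundary of their range of boundedness. We work in $\R^d=\R^{d_1}\times\dots\times\R^{d_m}$, where a rectangle means a product of $m$ cubes. Throughout, $T$ is an $n$-linear $m$-parameter Calder\'on--Zygmund operator (CZO) in the sense of Section \ref{ss:model}. A tensor product of $m$ usual $n$-linear CZOs is an example.

For $1\le j\le n$ and $\vec f=(f_1,\dots,f_n)$ let
$$
[b,T]_j(\vec f)=bT(\vec f)-T(f_1,\dots,bf_j,\dots,f_n).
$$
We fix $k\ge0$ functions $b_\iota$ with $\|b_\iota\|_{\bmo}\le1$, where $\|b\|_{\bmo}$ is the supremum of the mean oscillations of $b$ over rectangles, and we write
$$
\Tb=[b_k,\dots[b_2,[b_1,T]_{j_1}]_{j_2}\dots]_{j_k},\qquad k_j=\#\{\iota\colon j_\iota=j\}.
$$
Given $1\le p_1,\dots,p_n\le\infty$ and functions $0<w_j<\infty$, put $1/p=\sum_j1/p_j$ and $w=\prod_jw_j$. Then $\vec w\in A_{\vec p}$ means that
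$$
\sup_R\Big(\fint_Rw^p\Big)^{1/p}\prod_{j=1}^n\Big(\fint_Rw_j^{-p_j'}\Big)^{1/p_j'}<\infty,
$$
where $R$ runs over rectangles and infinite exponents correspond to essential suprema.

Li, Martikainen and Vuorinen \cite{LMV1} proved for $n=m=2$ that $[b,T]_1$ maps $L^{p_1}\times L^{p_2}$ into $L^p$ if $p_1,p_2>1$ and $p<\infty$. In \cite{LMV3} they extended this to
\begin{equation}\label{eq:strong}
\|\Tb(\vec f)w\|_{L^p}\lesssim\prod_{j=1}^n\|f_jw_j\|_{L^{p_j}},\qquad p_j>1,\quad p<\infty,\quad \vec w\in A_{\vec p}.
\end{equation}
Our main theorem treats all the remaining exponents. We write $\Phi_a(t)=t\log^a(e+t)$. The functions $f_j$ are always bounded and compactly supported.

\begin{thm}\label{thm:main}
Let $1\le p_1,\dots,p_n\le\infty$ and $\vec w\in A_{\vec p}$. Assume that $|f_j|w_j\le1$ for those $j$ for which $p_j=\infty$.
\begin{enumerate}
\item Let $p<\infty$ and $\mu\in A_\infty$. Put $u_j=w_j\mu^{-1/p_j}$ and $u=\prod_ju_j$. Then
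\begin{equation}\label{eq:main}
\mu(\{u|\Tb(\vec f)|>1\})\lesssim\sum_{p_j=1}\int\Phi_{m-1+k_j}(|f_j|u_j)\mu+\sum_{1<p_j<\infty}\int|f_jw_j|^{p_j}.
\end{equation}
\item Let $p=\infty$, and suppose that some $f_j$ vanishes outside a set $F$. Then
\begin{equation}\label{eq:exp}
|\{w|\Tb(\vec f)|>\lambda\}|\lesssim\exp\big(-c\lambda^{1/(m+k)}\big)|F|,\qquad\lambda\ge1.
\end{equation}
\item Even without weights, none of the functions $\Phi_{m-1+k_j}$ can be replaced by one of smaller growth at infinity, and the exponent $1/(m+k)$ cannot be increased.
\end{enumerate}
\end{thm}

\begin{rem}
The choice $\mu=w^p$ gives $u=1$ and the usual weighted weak type estimate. The choice $\mu=1$ gives the estimate in which the weights are multipliers. A general $\mu$ gives a mixed weak type estimate, like those proved for one-parameter operators in \cite{LOP}.
\end{rem}

At the corner $p=1/n$ the result can also be put in product form.

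\begin{cor}\label{cor:prod}
Let $\vec w\in A_{(1,\dots,1)}$, $\nu=w^{1/n}$ and $a=n(m-1)+k$. Then
$$
\nu(\{|\Tb(\vec f)|>\lambda^n\})\lesssim\prod_{j=1}^n\Big(\int\Phi_a(|f_j|/\lambda)w_j\Big)^{1/n},\qquad\lambda>0,
$$
and the exponent $a$ is optimal.
\end{cor}

For $m=1$ the corollary is due to Lerner--Ombrosi--P\'erez--Torres--Trujillo-Gonz\'alez \cite{LOPTT} when $k\le1$, and to P\'erez--Pradolini--Torres--Trujillo-Gonz\'alez \cite{PPTT} when all $k_j=1$. For $k=0$ it has the form of the sharp estimate of Grafakos--Liu--P\'erez--Torres \cite{GLPT} for the multilinear strong maximal function. Without commutators or weights, multi-parameter endpoint bounds were obtained by Workman \cite{Wo} for multilinear multipliers on the torus, and by Cowling--Lee--Li--Pipher \cite{CLLP} for linear operators. Two-weight versions of \eqref{eq:strong} are in \cite{ALM}. We know of no earlier endpoint estimate for the commutators when $n,m\ge2$.

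The one-parameter theory of \cite{LOPTT} rests on Coifman--Fefferman inequalities, which control the operators in $L^q(v)$, $v\in A_\infty$, by multilinear maximal functions. It is pointed out in \cite{LMV3} that no such inequality was known in product spaces. The case $k=a_1=a_2=0$ of the next theorem shows that it is false.

\begin{thm}\label{thm:false}
There is a bilinear bi-parameter Coifman--Meyer multiplier $T$ on $\R\times\R$ such that the estimate
$$
\|\Tb(f_1,f_2)\|_{L^q}\lesssim\Big\|\sup_R1_R\|f_1\|_{\Phi_{a_1},R}\|f_2\|_{\Phi_{a_2},R}\Big\|_{L^q}
$$
fails whenever $1/2<q<\infty$, $a_1,a_2\ge0$ and $a_1+a_2<k+1$.
\end{thm}

Here $\|f\|_{\Phi_a,R}$ is the Orlicz average. We do not decide what happens for $a_1+a_2\ge k+1$. Our substitute lets each function have its own rectangle, but it penalises the rectangles on which prescribed $\bmo$ functions are far from their values at the point. For $\beta\colon\R^d\to\R^L$ with components in $\bmo$ define
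$$
M_{\beta,a}f(x)=\sup_{R\ni x}e^{-|\beta(x)-\ave{\beta}_R|}\|f\|_{\Phi_a,R},
$$
where $|\cdot|$ is the $\ell^1$ norm and $\ave{\beta}_R$ is the average. Also, let $\wt\Omega=\{M1_\Omega>1/2\}$, where $M$ is the strong maximal operator.

\begin{thm}\label{thm:dom}
For every such $\beta$, every $0<q<\infty$, $v\in A_\infty$ and measurable $\Omega\subset\R^d$ we have
$$
\int_{\R^d\setminus\wt\Omega}|\Tb(\vec f)|^qv\lesssim\int_{\R^d\setminus\Omega}\prod_{j=1}^n(M_{\beta,k_j}f_j)^qv.
$$
The constant is independent of $\Omega$ and depends on $\beta$ only through $L$ and $\|\beta\|_{\bmo}$.
\end{thm}

The main work is a localised square function estimate, Proposition \ref{prop:SF}. It moves the cancellation from a function to a cut-off, an idea that goes back to Brossard \cite{Br} and Merryfield \cite{Me}. We need it for mixed maximal and square functions, in $L^s$ with $s$ close to $1$, and with good dependence on the complexity. This is obtained from a time change argument in one parameter.

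\section{Definitions and preliminaries}
\subsection{Basic notation}
Implicit constants may depend on $T$, the dimensions, the exponents, $k$, the characteristics of the weights and fixed auxiliary parameters. They never depend on the complexity $\kappa$. We write
$$
\ave{f}_R=\fint_Rf,\qquad\ave{f}_{s,R}=\ave{|f|^s}_R^{1/s},\qquad\ave{v}_{0,R}=\exp\ave{\log v}_R.
$$
For $B\subset\{1,\dots,m\}$ and a rectangle $K=\prod_iK^i$ we set $K^B=\prod_{i\in B}K^i$, and similarly for points. The strong maximal operator in the variables $x^B$ is $M^B$. An empty product of spaces is a point of measure one. The union of a collection $\calR$ of rectangles is $\sh\calR$.

\subsection{Dyadic notation}
Let $\calD=\prod_i\calD^i$ be a product of dyadic grids. For a cube $I$, its $r$th ancestor is $I^{(r)}$. In one parameter we put
$$
E_{K,r}f=\sum_{I^{(r)}=K}\ave{f}_I1_I,\qquad\Delta_{K,r}=E_{K,r+1}-E_{K,r},\qquad\Delta_K=\Delta_{K,0}.
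$$
For $K\in\calD$ and $r=(r^1,\dots,r^m)$, ancestors are taken coordinatewise, and $E_{K^B,r}$ and $\Delta_{K^B,r}$ are the compositions of these operators over $i\in B$. We set
$$
D_K^{B,r}=\Delta_{K^B,r}E_{K^{B^c},r}.
$$
By $h_R^B$ we denote an $L^2$ normalised tensor Haar function on $R$, whose $i$th factor is cancellative for $i\in B$ and equals $|R^i|^{-1/2}1_{R^i}$ otherwise. Thus $\ave{f,h_R^B}=\ave{D_K^{B,r}f,h_R^B}$ if $R^{(r)}=K$.

\subsection{Weights}\label{ss:weights}
The classes $A_p$ and $A_\infty=\bigcup_pA_p$ are defined with rectangles. We use the following standard facts. If $v\in A_\infty$, then $\log v\in\bmo$, $v(\{M1_F\ge\epsilon\})\lesssim_\epsilon v(F)$, and for some $\delta>0$
\begin{equation}\label{eq:RH}
\ave{v}_{1+\delta,R}\lesssim\ave{v}_{0,R}.
\end{equation}
The John--Nirenberg inequality holds for $\bmo$ on every rectangle. Together with \eqref{eq:RH} it shows that an $A_2$ or $A_\infty$ weight stays in its class when multiplied by $e^\beta$, if $\beta$ is real and $\|\beta\|_{\bmo}$ is small enough. An $A_2$ weight is in $A_{2/\sigma}$ for some $\sigma\in(1,2)$. Freezing some variables of an $A_p$ weight gives, almost everywhere, uniformly $A_p$ weights.

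Two extrapolation theorems for pairs of functions $(f,g)$ are needed, see \cite{CMP1,CMP2}.
\begin{itemize}
\item If $\|f\|_{L^2(v)}\lesssim\|g\|_{L^2(v)}$ for all $v\in A_2$, then $\|f\|_{L^s}\lesssim\|g\|_{L^s}$ for $1<s<\infty$.
\item If $\|f\|_{L^1(v)}\lesssim\|g\|_{L^1(v)}$ for all $v\in A_\infty$, then $\|f\|_{L^q(v)}\lesssim\|g\|_{L^q(v)}$ for all $0<q<\infty$ and $v\in A_\infty$.
\end{itemize}

Let $\vec w\in A_{\vec p}$. By \cite[Section 3]{LMV3} we have $w^p\in A_{np}$ and $w_j^{-p_j'}\in A_{np_j'}$. These are read as $w^{-1/n}\in A_1$ if $p=\infty$, and as $w_j^{1/n}\in A_1$ if $p_j=1$. In particular $\log w_j\in\bmo$, and almost everywhere on a rectangle $R$ we have
\begin{equation}\label{eq:A1}
w_j\gtrsim\ave{w_j}_{0,R}\ \text{ if }p_j=1,\qquad w\lesssim\ave{w}_{0,R}\ \text{ if }p=\infty.
\end{equation}

\subsection{Maximal functions}
For a weight $\mu$ let
$$
\|f\|^\mu_{\Phi_a,R}=\inf\Big\{\lambda>0\colon\int_R\Phi_a(|f|/\lambda)\mu\le\mu(R)\Big\},\qquad M_a^\mu f=\sup_R1_R\|f\|^\mu_{\Phi_a,R}.
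$$
We drop $\mu$ if $\mu=1$. Recall that $\|f\|_{\Phi_a,R}\lesssim\ave{f}_{s,R}$ for $s>1$. The John--Nirenberg inequality and H\"older's inequality in Orlicz spaces give
\begin{equation}\label{eq:holder}
\ave{(1+|\beta-\ave{\beta}_R|)^a|f|}_R\lesssim\|f\|_{\Phi_a,R},\qquad\beta\in\bmo.
\end{equation}
Adding components to $\beta$ decreases $M_{\beta,a}$. If $\log u$ or $-\log u$ is a component of $\beta$, then
\begin{equation}\label{eq:twist}
u(x)M_{\beta,a}f(x)\le\sup_{R\ni x}\,\ave{u}_{0,R}\|f\|_{\Phi_a,R}.
\end{equation}

\begin{lem}\label{lem:max}
Let $\mu\in A_\infty$ and $1<s<\infty$. Then $M_a^\mu$ is bounded on $L^s(\mu)$, with norm $O((s')^{m+a})$ for $s\le2$, and
$$
\int\min(1,M_a^\mu f)^s\mu\lesssim_s\int\min(1,|f|)^{s-1}\Phi_{m-1+a}(|f|)\mu.
$$
\end{lem}

\begin{proof}
The claims follow by integrating
$$
\mu(\{M_a^\mu f>\lambda\})\lesssim\int_{\{|f|>c\lambda\}}\Phi_{m-1+a}(|f|/\lambda)\mu
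$$
against $\lambda^{s-1}\ud\lambda$. We have $\{M_a^\mu f>1\}=\{M_0^\mu\Phi_a(|f|)>1\}$ and $\Phi_{m-1}\circ\Phi_a\lesssim\Phi_{m-1+a}$. After the usual truncation it is therefore enough to know that
$$
\mu(\{M_0^\mu f>1\})\lesssim\int\Phi_{m-1}(|f|)\mu.
$$
This goes back to \cite{JT}. We recall a proof by the covering argument of \cite{CF}. By doubling we may use dyadic rectangles. The case $m=1$ is clear, and we argue by induction on $m$.

Take finitely many rectangles with $\int_R|f|\mu>\mu(R)$, ordered by decreasing size of the last factor. Select a rectangle if at most half of it is covered by those selected before. Let $O$ be the union and $H$ the sum of the indicators of the selected rectangles. All the rectangles lie in $\wt O$, and $\mu(\wt O)\lesssim\mu(O)$.

Because of the ordering, for fixed $x^m$ the slices of the selected rectangles contain disjoint subsets of at least half their measure. Duality and the norm bound in $m-1$ parameters, applied to $\mu(\cdot,x^m)$, give $\|H\|_{L^q(\mu)}\lesssim q^{m-1}\mu(O)^{1/q}$ for $q\ge2$. Hence $\int_O\exp(cH^{1/(m-1)})\mu\lesssim\mu(O)$. By Young's inequality,
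$$
\mu(O)\le\int|f|H\mu\le\frac12\mu(O)+C\int\Phi_{m-1}(|f|)\mu,
$$
which gives the claim.
\end{proof}

\subsection{Model operators and Calder\'on--Zygmund operators}\label{ss:model}
A sequence $\{\alpha_K\}$ indexed by dyadic rectangles is called Carleson if $\sum_{K\subset O}|\alpha_K|^2|K|\le|O|$ for every union $O$ of dyadic rectangles.

A model operator $U$ of complexity less than $\kappa$ comes with the following data.
\begin{itemize}
\item A partition $\{1,\dots,m\}=S\cup P$ into shift and paraproduct parameters.
\item Sets of parameters $B_1,\dots,B_{n+1}$, such that each $i\in S$ lies in at least two of them and each $i\in P$ in exactly one.
\item Depths $r_1,\dots,r_{n+1}\in\{0,\dots,\kappa-1\}^m$, with $r_j^i=0$ for $i\in P$.
\end{itemize}
It is given by $\ave{U(\vec f),f_{n+1}}=\sum_{K\in\calD}\Lambda_K(f_1,\dots,f_{n+1})$, where
$$
\Lambda_K(f_1,\dots,f_{n+1})=\frac1{|K|^n}\sum_{R_j^{(r_j)}=K}\alpha_{K,(R_j)}\prod_{j=1}^{n+1}|R_j|^{1/2}\ave{f_j,h_{R_j}^{B_j}}.
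$$
For fixed $K^S,R_1^S,\dots,R_{n+1}^S$ the coefficients are required to form a Carleson sequence in $K^P$. The cases $P=\emptyset$ and $S=\emptyset$ are the shifts and the full paraproducts, and the other cases are the partial paraproducts. It is well known that $\sum_K|\Lambda_K|\lesssim\prod_j\|f_j\|_{L^{n+1}}$.

We call $T$ a CZO if, for some $\alpha>0$ and all $f_j\in L^{n+1}$,
\begin{equation}\label{eq:rep}
\ave{T(\vec f),f_{n+1}}=\E_\omega\sum_{\kappa\ge1}\sum_{U\in\mathcal U_{\kappa,\omega}}c_U\ave{U(\vec f),f_{n+1}},\qquad\sum_{U\in\mathcal U_{\kappa,\omega}}|c_U|\lesssim2^{-\alpha\kappa}.
\end{equation}
Here $\mathcal U_{\kappa,\omega}$ is a finite set of model operators of complexity less than $\kappa$ in a random grid $\calD_\omega$.

By the representation theorems of \cite{LMV2} ($n=2$) and \cite{AMV} (all $n$), every bi-parameter singular integral with H\"older continuous kernels that satisfies the $T1$ assumptions is of this form. In particular, all the operators of \cite{LMV1} are covered, and so are the bi-parameter Coifman--Meyer multipliers \cite[Appendix A]{LMV2}. The $m$-parameter operators of \cite{LMV3} are treated there through the same representation. For tensor products, \eqref{eq:rep} follows by multiplying the one-parameter representations.

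\section{Localised square function estimates and a duality lemma}
\subsection{One parameter}
In this subsection $m=1$. Let $\calD(Q)$ consist of the dyadic subcubes of a dyadic cube $Q$ down to a fixed size. The smallest of them are called leaves. Let $f,g_1,\dots,g_N\in L^1(Q)$, with $g_l$ real. For $K\in\calD(Q)$ put
$$
\gamma_K=\prod_{l=1}^N|\ave{g_l}_K|,\qquad\Gamma_K=\Big(\sum_{l=1}^N\ave{|\Delta_Kg_l|^2}_K\prod_{l'\ne l}\ave{g_{l'}}_K^2\Big)^{1/2},
$$
except that $\Gamma_K=\gamma_K$ if $K$ is a leaf. For an integer $\kappa\ge1$ define
$$
\calE f=\Big(\sum_{K\in\calD(Q)}\Gamma_K^2|E_{K,\kappa}f|^2\Big)^{1/2}.
$$

\begin{lem}\label{lem:1par}
If $1<\sigma\le2$, $0\le r\le\kappa$ and $I^{(r)}=K\in\calD(Q)$, then
\begin{equation}\label{eq:1max}
\gamma_K|\ave{f}_I|\lesssim\kappa^{1/2}\ave{\calE f}_{\sigma,I}.
\end{equation}
If $v\in A_2$ and $0\le r<\kappa$, then
\begin{equation}\label{eq:1sq}
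\sum_{K\in\calD(Q)}\gamma_K^2\int|\Delta_{K,r}f|^2v\lesssim\kappa\int(\calE f)^2v.
\end{equation}
The constants depend only on $d$, $N$, $\sigma$ and $[v]_{A_2}$.
\end{lem}

\begin{proof}
We measure time by the relative quadratic variation of the functions $g_l$. Put $c_K=\min(1,\Gamma_K^2/\gamma_K^2)$, with $c_K=1$ if $\gamma_K=0$. Note that $c_K=1$ for leaves. Let
$$
\theta_K=\sum_{K\subsetneq J\subset Q}c_J,\qquad\eta=\eta_0/\kappa,
$$
where $\eta_0\in(0,1)$ is a small constant. For $t>0$ define the subcollections
$$
\calT_t=\{K\colon\theta_K<t\le\theta_K+\eta\},\qquad\calV_t=\{V\colon\theta_V<t\le\theta_V+c_V\}
$$
of $\calD(Q)$. For $x\in K$ the intervals $(\theta_J,\theta_J+c_J]$, $x\in J\subset K$, tile an interval that starts at $\theta_K$ and has length at least $1$. Hence the cubes of $\calV_t$ are disjoint, and every $K\in\calT_t$ is a union of such cubes. Set
$$
f_t=\sum_{V\in\calV_t}E_{V,\kappa}f,\qquad\rho_t=\sum_{V\in\calV_t}\gamma_V1_V.
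$$
Then $E_{K,r}f_t=E_{K,r}f$ for $K\in\calT_t$ and $r\le\kappa$, and
\begin{equation}\label{eq:clock}
\int_0^\infty|f_t\rho_t|^2\ud t=\sum_Kc_K\gamma_K^2|E_{K,\kappa}f|^2\le(\calE f)^2.
\end{equation}

Let $K\in\calT_t$ with $\gamma_K>0$. We claim that $\rho_t>0$ on $K$, that the dyadic BMO norm of $\log\rho_t$ on $K$ is $O(\eta_0^{1/2})$, and that
\begin{equation}\label{eq:rho}
\ave{\rho_t}_{0,I}\sim\gamma_K\qquad\text{if }I^{(r)}=K,\ r\le\kappa.
\end{equation}
Call a dyadic cube $J\subset K$ inner if it strictly contains a cube of $\calV_t$. On a cube $V\in\calV_t$ with $V\subset K$ we have
$$
\sum_{J\text{ inner}}c_J1_J=\theta_V-\theta_K<\eta.
$$
So for inner $J$ the functions $\xi_{l,J}=\Delta_Jg_l/\ave{g_l}_J$ are defined, $c_J=\sum_l\ave{\xi_{l,J}^2}_J$, and $\xi_{l,J}^2\le2^dc_J\le1/4$. On a child $J'$ of $J$ we have $\gamma_{J'}=\gamma_J\prod_l(1+\xi_{l,J})$.

For a dyadic cube $I\subset K$, let $\hat I=I$ if $I$ is inner, and otherwise let $\hat I$ be the cube of $\calV_t$ containing $I$. On $I$ we get
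$$
\log\rho_t=\log\gamma_{\hat I}+\sum_l\sum_{J\subset I,\ J\text{ inner}}\xi_{l,J}+O(\eta).
$$
By orthogonality $\ave{|\log\rho_t-\log\gamma_{\hat I}|}_I\lesssim\eta^{1/2}$. If $I^{(r)}=K$, then $\hat I$ is reached from $K$ through at most $r$ inner cubes $J$. Summing over these gives $|\log(\gamma_{\hat I}/\gamma_K)|\lesssim\sum_Jc_J^{1/2}\le(r\eta)^{1/2}$. The claim follows.

We prove \eqref{eq:1max}, and may assume $\gamma_K>0$. If $\eta_0$ is small, the claim and the John--Nirenberg inequality give for $t\in(\theta_K,\theta_K+\eta]$ that
$$
\gamma_K|\ave{f}_I|=\gamma_K|\ave{f_t}_I|\le\gamma_K\ave{\rho_t^{-1}}_{\sigma',I}\ave{f_t\rho_t}_{\sigma,I}\lesssim\ave{f_t\rho_t}_{\sigma,I}.
$$
Raise this to the power $\sigma$ and average over $t$. H\"older's inequality in $t$ and \eqref{eq:clock} give \eqref{eq:1max}.

For \eqref{eq:1sq}, let $K\in\calT_t$ with $\gamma_K>0$. The function $\Delta_{K,r}f=\Delta_{K,r}f_t$ is constant on the cubes $I$ with $I^{(r+1)}=K$. For these cubes \eqref{eq:rho} gives
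$$
\gamma_K^2\ave{v}_I\lesssim\ave{\rho_t^2v}_{0,I}\le\ave{\rho_t^2v}_I.
$$
If $\eta_0$ is small, then $\rho_t^2v$ is a dyadic $A_2$ weight on $K$ with bounded characteristic. The weighted square function estimate on each maximal such $K$ now yields
$$
\sum_{K\in\calT_t}\gamma_K^2\int|\Delta_{K,r}f|^2v\lesssim\int|f_t\rho_t|^2v.
$$
Integrate in $t$. Each $K$ belongs to $\calT_t$ during a time interval of length $\eta$, so \eqref{eq:clock} finishes the proof.
\end{proof}

\subsection{Several parameters}
We return to general $m$. Fix $\epsilon>0$ and an integer $N_0\ge1$. We say that $f\in L^1_{\mathrm{loc}}$ is \emph{controlled} on a finite collection $\calR\subset\calD$ if there is a set $F$ such that
\begin{equation}\label{eq:control}
\ave{1_F}_K\ge\epsilon\ \text{ for }K\in\calR,\qquad\ave{|f|}_K\ave{1_F}_K^{N_0}\le1\ \text{ for }K\in\calD.
\end{equation}
We may always replace $F$ by $F\cap\sh\calR$, and the property passes to subcollections.

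\begin{prop}\label{prop:SF}
Let $f$ be controlled on $\calR$, and let $1<s<2$. For $B\subset\{1,\dots,m\}$ and $r\in\{0,\dots,\kappa-1\}^m$ we have
$$
\Big\|\Big(\sum_{K^B}\sup_{K^{B^c}}1_{\calR}(K)|D_K^{B,r}f|^2\Big)^{1/2}\Big\|_{L^s}\lesssim\kappa^m2^{\kappa d(s-1)}|\sh\calR|^{1/s}.
$$
\end{prop}

\begin{proof}
By splitting $\calR$ into parts that lie in disjoint rectangles, we may assume that $\calR\subset\prod_i\calD(Q^i)$ for some cubes $Q^i$ and some size of leaves. All sums and suprema below are over this finite product. Let $F\subset\sh\calR$ satisfy \eqref{eq:control}. Put $\chi_K=\ave{1_F}_K$, $N=N_0+2m$ and
$$
\calS^{B,r}f=\Big(\sum_{K^B}\sup_{K^{B^c}}\chi_K^{2N}|D_K^{B,r}f|^2\Big)^{1/2}.
$$
It suffices to estimate $\calS^{B,r}f$. Here we also allow $r^i=\kappa$ for $i\notin B$.

\emph{Step 1: iteration of Lemma \ref{lem:1par}.} For a cube $K^i$ let $\Pi(K^i)$ be the set of $N$-tuples in which one entry is $|K^i|^{-1/2}$ times a cancellative Haar function of $K^i$ and the others are $1_{K^i}/|K^i|$. For a leaf, let $\Pi(K^i)$ instead consist of the single tuple with all entries $1_{K^i}/|K^i|$. For $Y\subset\{1,\dots,m\}$ put
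$$
(\Gamma_K^Y)^2=\sum\prod_{l=1}^N\ave{1_F,\phi_l^1\otimes\dots\otimes\phi_l^m}^2.
$$
The sum is over all $(\phi_l^i)_l\in\Pi(K^i)$, $i\in Y$, while $\phi_l^i=1_{K^i}/|K^i|$ for $i\notin Y$. Thus $\Gamma_K^\emptyset=\chi_K^N$.

Let $i\notin Y$, and freeze the cubes and tuples in the other parameters. Pairing $1_F$ with the frozen functions produces functions $g_1,\dots,g_N$ of $x^i$. Passing from $Y$ to $Y\cup\{i\}$ replaces the corresponding $\gamma_{K^i}^2$ by $\Gamma_{K^i}^2$. So Lemma \ref{lem:1par} can be applied in one parameter after another.

First apply \eqref{eq:1max} for each $i\in B^c$. Since $\sigma\le2$, Minkowski's inequality lets us move the $\ell^2$ sums inside the $L^\sigma$ averages. For fixed $K^B$ we obtain
$$
\sup_{K^{B^c}}\chi_K^N|D_K^{B,r}f|\lesssim\kappa^{\#B^c/2}\Big[M^{B^c}\Big(\sum_{K^{B^c}}(\Gamma_K^{B^c})^2|\Delta_{K^B,r}E_{K^{B^c},\kappa}f|^2\Big)^{\sigma/2}\Big]^{1/\sigma}.
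$$
Given $v\in A_2$, choose $\sigma$ so that $v\in A_{2/\sigma}$. Take $L^2(v)$ norms, remove the maximal operator, and sum the squares over $K^B$. Then apply \eqref{eq:1sq} for each $i\in B$, with the other variables frozen. The result is $\|\calS^{B,r}f\|_{L^2(v)}\lesssim\kappa^{m/2}\|\calE f\|_{L^2(v)}$, where now
$$
\calE f=\Big(\sum_K\Gamma_K^2|E_{K,\kappa}f|^2\Big)^{1/2},\qquad\Gamma_K=\Gamma_K^{\{1,\dots,m\}}.
$$
By extrapolation,
\begin{equation}\label{eq:transfer}
\|\calS^{B,r}f\|_{L^s}\lesssim\kappa^{m/2}\|\calE f\|_{L^s}.
\end{equation}

\emph{Step 2: the size of $\Gamma_K$.} In each term of $\Gamma_K^2$ at most $m$ factors involve a cancellative function. Hence $\Gamma_K^2\lesssim\chi_K^{2N-2m}\zeta_K$, where $\zeta_K$ is defined like $\Gamma_K^2$ but with tuples of length $m$. In a term of $\zeta_K$, let $Y_l$ be the set of parameters in which the $l$th entry is cancellative. These sets are disjoint, and $K^i$ is a leaf if $i$ is in none of them. Therefore
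$$
\sum_K\zeta_K1_K\lesssim\sum_{Y_1,\dots,Y_m\text{ disjoint}}\ \prod_{l=1}^m\sum_{K^{Y_l}}(M\Delta_{K^{Y_l}}1_F)^2.
$$
H\"older's inequality and the Fefferman--Stein and square function estimates in $L^{2m}$ give
\begin{equation}\label{eq:zeta}
\sum_K\zeta_K|K|\lesssim|F|.
\end{equation}

\emph{Step 3: absorption.} Let $f^*=\sup_K\chi_K^N|E_{K,\kappa}f|$. By Step 2,
$$
(\calE f)^2\lesssim(f^*)^{2-s}H,\qquad H=\sum_K\zeta_K\chi_K^{sN-2m}|E_{K,\kappa}f|^s.
$$
We have $\int|E_{K,\kappa}f|^s\le2^{\kappa d(s-1)}\ave{|f|}_K^s|K|$ and $sN-2m\ge sN_0$. So \eqref{eq:control} and \eqref{eq:zeta} give $\int H\lesssim2^{\kappa d(s-1)}|F|$. By H\"older's inequality and the case $B=\emptyset$, $r=(\kappa,\dots,\kappa)$ of \eqref{eq:transfer},
$$
\|\calE f\|_{L^s}^2\lesssim\|f^*\|_{L^s}^{2-s}\int H\lesssim\kappa^{m/2}\|\calE f\|_{L^s}^{2-s}\,2^{\kappa d(s-1)}|F|.
$$
The sums are finite, so $\|\calE f\|_{L^s}<\infty$. We conclude that $\|\calE f\|_{L^s}^s\lesssim\kappa^{m/2}2^{\kappa d(s-1)}|F|$, and one more use of \eqref{eq:transfer} gives the claim.
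\end{proof}

\subsection{Duality lemma}
The following is a variant of the duality lemma of \cite[Section 3]{LMV1}.

\begin{lem}\label{lem:dual}
Let $\{\alpha_K\}$ be Carleson, and suppose that $|K\cap G|\ge|K|/4$ for all $K\in\calR$. Then for all $c_K\ge0$
$$
\sum_{K\in\calR}|\alpha_K|c_K|K|\lesssim\int_G\Big(\sum_{K\in\calR}c_K^21_K\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
For $G=\R^d$ this is the dyadic product $H^1$--BMO duality. For general $G$, note that $c_K^21_K\lesssim[M(c_K^{1/2}1_{K\cap G})]^4$, and use the Fefferman--Stein inequality in $L^2(\ell^4)$.
\end{proof}

\section{Commutators of model operators}
Let $U$ be a model operator of complexity less than $\kappa$, and let $\delta>0$. All the types of model operators are handled together. We start with a local estimate.

\begin{lem}\label{lem:local}
If each of $f_1,\dots,f_{n+1}$ is controlled on $\calR$, then
$$
\sum_{K\in\calR}|\Lambda_K(f_1,\dots,f_{n+1})|\lesssim2^{\delta\kappa}|\sh\calR|.
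$$
\end{lem}

\begin{proof}
For $y\in K^S$ put
$$
X_{j,K}(y)=1_{\calR}(K)\big\langle|D_K^{B_j,r_j}f_j(y,\cdot)|\big\rangle_{K^P}.
$$
For $\vec y\in(K^S)^{n+1}$ let $\alpha_K(\vec y)$ be the coefficient $\alpha_{K,(R_j)}$ with $y_j\in R_j^S$. By the definition of $\Lambda_K$,
\begin{equation}\label{eq:LK}
|\Lambda_K|\le|K|\fint_{(K^S)^{n+1}}|\alpha_K(\vec y)|\prod_{j=1}^{n+1}X_{j,K}(y_j)\ud\vec y,\qquad K\in\calR.
\end{equation}
Define the auxiliary functions
\begin{align*}
W_{j,K^S}(x)&=1_{K^S}(x^S)\fint_{K^S}\Big(\sum_{K^{P\cap B_j}}\sup_{K^{P\setminus B_j}}X_{j,K}(y)^21_{K^P}(x^P)\Big)^{1/2}\ud y,\\
W_j&=\Big(\sum_{K^{S\cap B_j}}\sup_{K^{S\setminus B_j}}W_{j,K^S}^2\Big)^{1/2}.
\end{align*}
With $H_{K^{B_j}}=\sup_{K^{B_j^c}}1_{\calR}(K)|D_K^{B_j,r_j}f_j|$ we have
$$
W_{j,K^S}\le M^S\Big[\Big(\sum_{K^{P\cap B_j}}(M^PH_{K^{B_j}})^2\Big)^{1/2}\Big].
$$
Two applications of the Fefferman--Stein inequality and Proposition \ref{prop:SF} show that
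$$
\|W_j\|_{L^s}\lesssim C_\kappa|\sh\calR|^{1/s},\qquad C_\kappa=\kappa^m2^{\kappa d(s-1)}.
$$
We fix $s$ so close to $1$ that $C_\kappa^{n+1}\lesssim2^{\delta\kappa}$.

Let $O=\bigcup_j\{W_j>C_0C_\kappa\}$, with $C_0$ so large that $|\wt O|\le|\sh\calR|/2$. Put
$$
G=\sh\calR\setminus O,\qquad\calR'=\{K\in\calR\colon|K\cap G|\ge|K|/2\}.
$$
Fix $K^S$ and $\vec y$. The set $G'=\{x^P\colon\ave{1_G(\cdot,x^P)}_{K^S}\ge1/4\}$ covers at least a quarter of $K^P$ whenever $K\in\calR'$. Lemma \ref{lem:dual}, used in the variables $x^P$ with the set $G'$, gives
$$
\sum_{K^P\colon K\in\calR'}|K||\alpha_K(\vec y)|\prod_jX_{j,K}(y_j)\lesssim\int_G\Big(\sum_{K^P}\prod_jX_{j,K}(y_j)^21_K\Big)^{1/2}.
$$
The sets $P\cap B_j$ partition $P$. Hence the integrand is at most $1_{K^S}$ times the product of the square functions appearing in $W_{j,K^S}$. Averaging over $\vec y$ and using \eqref{eq:LK}, we get
$$
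\sum_{K\in\calR'}|\Lambda_K|\lesssim\int_G\sum_{K^S}\prod_jW_{j,K^S}\le\int_G\prod_jW_j\lesssim2^{\delta\kappa}|\sh\calR|.
$$
The middle step is the Cauchy--Schwarz inequality in each parameter $i\in S$. It is available because $i$ lies in at least two of the sets $B_j$.

The rectangles of $\calR\setminus\calR'$ lie in $\wt O$, so their union has at most half the measure of $\sh\calR$. We repeat the argument for them and sum the resulting geometric series.
\end{proof}

We now pass to the commutator $U_{\vec b}$, which is formed like $\Tb$. Sorting rectangles by the level sets that they meet substantially is the method of Muscalu--Pipher--Tao--Thiele \cite{MPTT}, also used in \cite{LMV1}. For a related use of percentiles of maximal functions see \cite{CLR}. Here we also sort by the values of $\beta$.

\begin{prop}\label{prop:form}
Put $k_{n+1}=k$. If $f_{n+1}$ vanishes on $\wt\Omega$, then
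$$
|\ave{U_{\vec b}(\vec f),f_{n+1}}|\lesssim2^{\delta\kappa}\int_{\R^d\setminus\Omega}\prod_{j=1}^{n+1}M_{\beta,k_j}f_j.
$$
\end{prop}

\begin{proof}
We may assume that the $b_\iota$ are real, that they are the first $k$ components of $\beta$, and that no $f_j$ is zero. Then $\calN_j=M_{\beta,k_j}f_j$ satisfies $0<\calN_j<\infty$ almost everywhere.

Write $\ave{U_{\vec b}(\vec f),f_{n+1}}=\sum_K\Lambda_K^{\vec b}$, where $\Lambda_K^{\vec b}$ is the commutator of the single term $\Lambda_K$. It does not change if constants are subtracted from the $b_\iota$. Thus, for any $\tau\in\Z^L$, it is a sum of $2^k$ terms $\pm\Lambda_K(\wt f_1,\dots,\wt f_{n+1})$, where $\wt f_j$ is $f_j$ multiplied by at most $k_j$ of the factors $b_\iota-\tau_\iota$. If $|K\cap\Omega|>|K|/2$, then $K\subset\wt\Omega$ and $\Lambda_K^{\vec b}=0$. So it suffices to estimate $\sum_{K\in\calR}|\Lambda_K^{\vec b}|$ for a finite collection $\calR$ of rectangles with $|K\cap\Omega|\le|K|/2$.

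The sets
$$
G_\tau=\{x\notin\Omega\colon\beta(x)\in\tau+[0,1)^L\},\qquad\tau\in\Z^L,
$$
are disjoint. Let $K\in\calR$. By Chebyshev's inequality, $|\beta-\ave{\beta}_K|\lesssim1$ on three quarters of $K$. Hence, if $\epsilon$ is small in terms of $n$, $L$ and $\|\beta\|_{\bmo}$, we can choose $\tau$ with $|K\cap G_\tau|\ge(n+2)\epsilon|K|$. For each $j$ let $\lambda_j\in2^{\Z}$ be the smallest number such that
$$
|K\cap F_j|\ge\epsilon|K|,\qquad\text{where }F_j=G_\tau\cap\{\calN_j\le\lambda_j\}.
$$
Let $\calR_{\tau,\vec\lambda}$ consist of the rectangles that receive the labels $\tau$ and $\vec\lambda$. By minimality, the set
$$
G_{\tau,\vec\lambda}=G_\tau\cap\bigcap_{j=1}^{n+1}\{\calN_j>\lambda_j/2\}
$$
covers at least the portion $\epsilon$ of each of them. Therefore $|\sh\calR_{\tau,\vec\lambda}|\lesssim|G_{\tau,\vec\lambda}|$.

We check that $\wt f_j/(C\lambda_j)$ is controlled on $\calR_{\tau,\vec\lambda}$ by means of $F_j$. Let $R\in\calD$ meet $F_j$, and put $\varrho=|\ave{\beta}_R-\tau|$. Evaluating $\calN_j$ at a point of $R\cap F_j$ gives $\|f_j\|_{\Phi_{k_j},R}\le e^{\varrho+L}\lambda_j$. By \eqref{eq:holder},
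$$
\ave{|\wt f_j|}_R\lesssim(1+\varrho)^k\|f_j\|_{\Phi_{k_j},R}\lesssim e^{2\varrho}\lambda_j.
$$
On the other hand, $|\beta-\ave{\beta}_R|\ge\varrho-L$ on $F_j$. So $\ave{1_{F_j}}_R\lesssim e^{-c\varrho}$ by the John--Nirenberg inequality, and \eqref{eq:control} holds with any fixed $N_0\ge2/c$.

Lemma \ref{lem:local} now gives
$$
\sum_{K\in\calR}|\Lambda_K^{\vec b}|\lesssim2^{\delta\kappa}\sum_{\tau,\vec\lambda}\lambda_1\cdots\lambda_{n+1}|G_{\tau,\vec\lambda}|\lesssim2^{\delta\kappa}\sum_\tau\int_{G_\tau}\prod_{j=1}^{n+1}\calN_j,
$$
where we summed the geometric series over $\lambda_j<2\calN_j$.
\end{proof}

\section{Synthesis: proofs of the upper bounds}
Take $\delta<\alpha$ in Proposition \ref{prop:form}. The representation \eqref{eq:rep} gives
\begin{equation}\label{eq:form}
|\ave{\Tb(\vec f),f_{n+1}}|\lesssim\int_{\R^d\setminus\Omega}M_{\beta,k}f_{n+1}\prod_{j=1}^nM_{\beta,k_j}f_j\qquad\text{if }f_{n+1}=0\text{ on }\wt\Omega.
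\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $v\in A_\infty$, and apply \eqref{eq:form} with $\beta'=(\beta,\log v)$ to functions with $|f_{n+1}|\le v1_{\R^d\setminus\wt\Omega}$. By \eqref{eq:twist} with $u=1/v$ and by \eqref{eq:RH}, we have $M_{\beta',k}f_{n+1}\lesssim v$. Since $M_{\beta',a}\le M_{\beta,a}$, this proves the case $q=1$. For the other values of $q$, apply $A_\infty$ extrapolation to the pair
$$
\Big(1_{\R^d\setminus\wt\Omega}|\Tb(\vec f)|,\ 1_{\R^d\setminus\Omega}\prod_jM_{\beta,k_j}f_j\Big),
$$
which does not depend on $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $\beta=(\log u_1,\dots,\log u_n)$, $g_j=|f_j|u_j$ and $\calN_j=u_jM_{\beta,k_j}f_j$. We claim that
\begin{equation}\label{eq:N}
\calN_j\lesssim\begin{cases}M_{k_j}^\mu g_j&\text{if }p_j=1,\\ (M_0^\mu g_j^t)^{1/t}\text{ for some }t<p_j&\text{if }1<p_j<\infty,\\ 1&\text{if }p_j=\infty.\end{cases}
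\end{equation}
By \eqref{eq:twist} we have to estimate $\ave{u_j}_{0,R}\|f_j\|_{\Phi_{k_j},R}$ for a fixed $R$. By homogeneity we may assume $\ave{w_j}_{0,R}=\ave{\mu}_{0,R}=1$. Then $\ave{u_j}_{0,R}=1$ and $\mu(R)\sim|R|$.

If $p_j=1$, then $|f_j|\lesssim g_j\mu$ on $R$ by \eqref{eq:A1}. Let $\delta$ be the exponent in \eqref{eq:RH} for $\mu$. Considering the cases $g\ge\mu^{\delta/2}$ and $g<\mu^{\delta/2}$, we see that
$$
\Phi_a(g\mu)\lesssim\Phi_a(g)\mu+\mu+\mu^{1+\delta}.
$$
It follows that $\|g_j\mu\|_{\Phi_a,R}\lesssim\|g_j\|^\mu_{\Phi_a,R}$.

If $1<p_j<\infty$, take $1<s<t<p_j$ and $1/z=1/s-1/t$. Then
$$
\|f_j\|_{\Phi_{k_j},R}\lesssim\ave{f_j}_{s,R}\le\ave{g_j^t\mu}_R^{1/t}\ave{\mu^{1/p_j-1/t}w_j^{-1}}_{z,R}.
$$
As $s\to1$ and $t\to p_j$, we have $z\to p_j'$ and the power of $\mu$ tends to $0$. So for suitable $s,t$ the last factor is bounded, by \eqref{eq:RH} for $w_j^{-p_j'}$ and the John--Nirenberg inequality for $\log\mu$. If $p_j=\infty$, then $|f_j|\le w_j^{-1}\in A_\infty$, and \eqref{eq:RH} suffices. This proves \eqref{eq:N}.

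Since $u^p\mu=w^p\in A_\infty$ and $\log u\in\bmo$, there is $q>p$ with $u^q\mu\in A_\infty$. Put $\calN=\prod_j\calN_j$ and $\Omega=\{\calN>1\}$. Theorem \ref{thm:dom} with $v=u^q\mu$ gives
$$
\mu(\{u|\Tb(\vec f)|>1\})\le\mu(\wt\Omega)+\int_{\R^d\setminus\wt\Omega}|\Tb(\vec f)|^qu^q\mu\lesssim\int\min(1,\calN)^q\mu.
$$
As $\sum_jp/p_j=1$, we have $\calN\lesssim\max_{p_j<\infty}\calN_j^{p_j/p}$. Consequently
$$
\min(1,\calN)^q\lesssim\sum_{p_j=1}\min(1,\calN_j)^{q/p}+\sum_{1<p_j<\infty}\calN_j^{p_j}.
$$
Now \eqref{eq:N} and Lemma \ref{lem:max} prove \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:psi}
The proof gives \eqref{eq:main} with the smaller function
$$
\Psi_j(t)=\min(1,t)^\theta\Phi_{m-1+k_j}(t),\qquad\theta=q/p-1>0,
$$
in place of $\Phi_{m-1+k_j}$. If all $p_j>1$, then \eqref{eq:N} with $\mu=1$ and Theorem \ref{thm:dom} with $q=p$, $v=w^p$, $\Omega=\emptyset$ give \eqref{eq:strong}. So we also recover the main theorem of \cite{LMV1}.
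\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Use \eqref{eq:form} with $\Omega=\emptyset$, $f_{n+1}=hw$ and
$$
\beta=(\log w_1,\dots,\log w_n,\log w).
$$
By \eqref{eq:twist} and \eqref{eq:A1} we have $M_{\beta,k}(hw)\lesssim wM_kh$. As above, $w_jM_{\beta,k_j}f_j\lesssim1$. For the function that vanishes outside $F$, H\"older's inequality and \eqref{eq:RH} improve this bound to $(M1_F)^\delta$ with some $\delta\in(0,1)$. Lemma \ref{lem:max} therefore gives, uniformly in $q\ge2/\delta$,
$$
|\ave{w\Tb(\vec f),h}|\lesssim\int(M1_F)^\delta M_kh\lesssim q^{m+k}|F|^{1/q}\|h\|_{L^{q'}}.
$$
Thus $\|w\Tb(\vec f)\|_{L^q}\le Cq^{m+k}|F|^{1/q}$. Chebyshev's inequality, with $q$ the larger of $2/\delta$ and $(\lambda/(eC))^{1/(m+k)}$, gives \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of the estimate in Corollary \ref{cor:prod}]
We may take $\lambda=1$. It suffices to show that
\begin{equation}\label{eq:sum}
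\nu(\{|\Tb(\vec f)|>1\})\lesssim\sum_j\int\Phi_a(|f_j|)w_j.
\end{equation}
Indeed, replacing $w_j$ by $t_jw_j$ with constants satisfying $\prod_jt_j=1$ changes neither $\nu$ nor the characteristic of $\vec w$, and we can make the $n$ terms equal in this way.

Put $a_j=m-1+k_j$ and $u_j=w_j/\nu$, so that $\sum_ja_j=a$ and $\prod_ju_j=1$. Define
$$
\psi_j(t)=\frac{\log^{a-a_j}(e+1/t)}{\log^{a_j}(e+t)},\qquad w_j'=w_j\psi_j(u_j).
$$
The function $\psi_j$ is non-increasing, and $\psi_j(st)\le(1+|\log s|)^a\psi_j(t)$. Hence the expression $w_j\psi_j(w_j/\nu)$ is, up to constants, increasing in both $w_j$ and $\nu$. By \eqref{eq:A1} and $\nu\in A_1$ we get
$$
w_j'\gtrsim\ave{w_j}_{0,R}\,\psi_j(\ave{u_j}_{0,R})\qquad\text{on }R.
$$
By \eqref{eq:RH} and the John--Nirenberg inequality we also have
$$
\Big\langle\nu\prod_j\psi_j(u_j)^{1/n}\Big\rangle_R\lesssim\ave{\nu}_{0,R}\prod_j\psi_j(\ave{u_j}_{0,R})^{1/n}.
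$$
These two estimates show that $(w_1',\dots,w_n')\in A_{(1,\dots,1)}$. Moreover, $\prod_j\psi_j(u_j)\gtrsim1$, because the smallest value $u_{j_0}$ at a point satisfies $u_{j_0}\le1$ and $u_j\le u_{j_0}^{1-n}$ for all $j$.

Remark \ref{rem:psi}, applied to the weights $w_j'$ with $\mu=\nu$, bounds the left side of \eqref{eq:sum} by a constant times $\sum_j\int\Psi_j(|f_j|u_j\psi_j(u_j))\nu$. It remains to check that
$$
\Psi_j(ts\psi_j(s))\lesssim s\Phi_a(t),\qquad s,t>0.
$$
For $s\ge1$ this follows from $\log(e+ts)\lesssim\log(e+t)\log(e+s)$. For $s<1$ we have $s\psi_j(s)\lesssim s^{1/2}$. If $t\ge s^{-1/4}$, we use $\psi_j(s)\lesssim\log^{a-a_j}(e+t)$. If $t<s^{-1/4}$, the left side is $\lesssim s^{\theta/4}ts\psi_j(s)\lesssim ts$.
\end{proof}

\section{Examples}
\subsection{Optimality of the exponents}
We prove Theorem \ref{thm:main} (3) and the optimality in Corollary \ref{cor:prod}. Let all $d_i=1$, and let all the weights equal $1$. Let $T$ be the $m$-fold tensor power of the $n$-linear Riesz transform with kernel
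$$
\frac{\sum_j(x-y_j)}{\big(\sum_j|x-y_j|\big)^{n+1}}.
$$
For $x>0\ge y_j$ this kernel equals $(\sum_j(x-y_j))^{-n}$. All the integrands below are non-negative, and we ignore the constants needed to normalise the symbols. For small $\delta>0$ put $L=\log(1/\delta)$, $Q=[-\delta^2,0]^m$ and
$$
Z'=\{x\in(0,1)^m\colon x^1\cdots x^m\le2\delta\},\qquad Z=\{x\in Z'\colon x^1\cdots x^m\ge\delta\}.
$$
Then $|Z|\sim|Z'|\sim\delta L^{m-1}$. Also, $\log|x^1|-\log|y^1|\ge L$ for $x\in Z$ and $y\in Q$.

Suppose that $p_1=1$ and that \eqref{eq:main} holds with a function $\Phi\ge0$, $\Phi(0)=0$, in the first slot. Let the symbols acting in that slot be $\log|x^1|$, and let the others be $1_{\{x^1>0\}}$. Take $f_1=H1_Q$ and $f_j=\epsilon1_{-Z'}$ for $j\ge2$. For $x\in Z$ we have $\prod_i(0,x^i)\subset Z'$, and so
$$
\Tb(\vec f)(x)\gtrsim\epsilon^{n-1}L^{k_1}H|Q|/\delta.
$$
With $H=C_\epsilon\delta/(L^{k_1}|Q|)$ we get $|Z|\lesssim\Phi(H)|Q|+\epsilon|Z'|$. For a fixed small $\epsilon$ this gives $\Phi(H)\gtrsim HL^{m-1+k_1}$. Here $L\sim\log H$, and $H$ takes all large values as $\delta\to0$.

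For the corollary, let all the symbols be $\log|x^1|$, and take $f_1=H1_Q$ and $f_j=1_Q$ for $j\ge2$. Then $\Tb(\vec f)\gtrsim L^kH|Q|^n/\delta^n$ on $Z$. Choose $H=C\delta^n/(L^k|Q|^n)$. The estimate with $\Phi$ in place of $\Phi_a$ forces $|Z|^n\lesssim\Phi(H)|Q|^n$, that is, $\Phi(H)\gtrsim HL^{n(m-1)+k}$.

For \eqref{eq:exp}, let all the symbols be $-\log\max(|x^1|,\delta^2)$, and take $f_j=1_{[-1,0]^m}$. Integrating only over $y_j\in[-1,-\delta]^m$, we get $\Tb(\vec f)\gtrsim L^{m+k}$ on $(0,\delta^2)^m$. This set has measure $e^{-2mL}$, so $1/(m+k)$ cannot be increased.

\subsection{Failure of the Coifman--Fefferman inequality}
The pair of lattices below is the one used by Hu \cite{Hu} to disprove $(1,1)$ sparse bounds for the double Hilbert transform. The idea of using two well separated, evenly distributed point sets goes back to \cite{BCOR}.

\begin{proof}[Proof of Theorem \ref{thm:false}]
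Let
$$
\LL=\{(a+b\sqrt2,a-b\sqrt2)\colon a,b\in\Z\},\qquad\varepsilon=3+2\sqrt2,\qquad A=\operatorname{diag}(\varepsilon,\varepsilon^{-1}),
$$
and $\mathbf e=(1,1)$. Then $A\LL=\LL$ and $A^t\mathbf e\in\mathbf e+2\LL$ for $t\in\Z$. Distinct points $y,z\in\LL$ satisfy
\begin{equation}\label{eq:sep}
|y^1-z^1||y^2-z^2|\ge1.
\end{equation}
In particular, a rectangle $R$ contains at most $1+|R|$ points of $\LL$.

Let $\phi=\phi_0\otimes\phi_0$ and $\psi=\psi_0\otimes\psi_0$ be smooth and compactly supported. We require that $\phi_0\ge0$ equals $1$ on a large interval around $0$, and that $\psi_0$ is supported in $[1/2,3/2]$, equals $1$ near $1$ and has integral zero. Define
$$
T(f_1,f_2)(x)=\sum_{t\in\Z}\iint\phi(A^{-t}(x-y))\psi(A^{-t}(z-y))f_1(y)f_2(z)\ud y\ud z.
$$
The symbol of $T$ is $\sum_t\sigma(\varepsilon^t\xi^1,\varepsilon^t\eta^1)\sigma(\varepsilon^{-t}\xi^2,\varepsilon^{-t}\eta^2)$, where $\sigma$ is a Schwartz function vanishing at the origin. So $T$ is a bi-parameter Coifman--Meyer multiplier.

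For large $N$ let $\LL_1$ and $\LL_2$ be the parts of $2\LL$ and $\mathbf e+2\LL$ in $[-N,N]^2$. Put
$$
Z_j=\LL_j+[0,N^{-2}]^2,\qquad f_j=N^41_{Z_j}.
$$
Only terms with $\varepsilon^{|t|}\le6N$ contribute to $T(f_1,f_2)$. For such $t$, and for $y,z$ in the small squares at $y_0\in\LL_1$ and $z_0\in\LL_2$, the point $A^{-t}(z-y)$ is within $O(1/N)$ of $A^{-t}(z_0-y_0)\in\LL$. By \eqref{eq:sep}, the factor $\psi(A^{-t}(z-y))$ is then $1$ if $z_0=y_0+A^t\mathbf e$, and $0$ otherwise.

Let $x\in[-N/2,N/2]^2$ and $\varepsilon^{|t|}\le N^{1/2}$. There is $y_0\in2\LL$ with $|A^{-t}(x-y_0)|\lesssim1$. Then $y_0\in\LL_1$ and $y_0+A^t\mathbf e\in\LL_2$, so the $t$th term is at least $1$. Hence $T(f_1,f_2)\gtrsim\log N$ on $[-N/2,N/2]^2$.

Since $\|N1_{Z_1\cup Z_2}\|_{L^2}\lesssim1$, the Rubio de Francia algorithm gives $h\ge N1_{Z_1\cup Z_2}$ with $[h]_{A_1}\lesssim1$ and $\|h\|_{L^2}\lesssim1$. Let all the symbols be $b=\min(\log^+h,\log N)$. Then $\|b\|_{\bmo}\lesssim1$, $b=\log N$ on $Z_1\cup Z_2$, and $|\{b\ne0\}|\lesssim1$. Where $b=0$ we have $\Tb(f_1,f_2)=(-\log N)^kT(f_1,f_2)$. Thus
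\begin{equation}\label{eq:lower}
\|\Tb(f_1,f_2)\|_{L^q}\gtrsim(\log N)^{k+1}N^{2/q}.
\end{equation}

Now let $R$ be a rectangle that meets the small squares at $y_0\in\LL_1$ and $z_0\in\LL_2$. Put $Q=[-N-1,N+1]^2$ and $R'=R\cap Q$. By \eqref{eq:sep} we have $|y_0^i-z_0^i|\ge1/(2N)$. So the sides of $R'$ have length at least $|y_0^i-z_0^i|/2\ge N^{-2}$, and $|R'|\ge1/4$. It follows that
$$
\int_Rf_j\le\#(\LL\cap3R')\le1+9|R'|\le13|R'|.
$$
Together with $f_j\le N^4$ this gives $\|f_j\|_{\Phi_a,R}\lesssim_\theta(\log N)^a\ave{1_Q}_R^\theta$ for every $\theta\in(0,1)$. Choosing $2\theta q>1$, we obtain
$$
\Big\|\sup_R1_R\|f_1\|_{\Phi_{a_1},R}\|f_2\|_{\Phi_{a_2},R}\Big\|_{L^q}\lesssim(\log N)^{a_1+a_2}\|(M1_Q)^{2\theta}\|_{L^q}\lesssim(\log N)^{a_1+a_2}N^{2/q}.
$$
Compare this with \eqref{eq:lower} and let $N\to\infty$.
\end{proof}

\end{document}
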